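\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}
\title{A Short Proof of a Lower Bound for Truthful Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dobzinski and Shaulker proved that, for every $\delta>0$, no truthful mechanism for scheduling unrelated machines approximates the makespan within a factor better than $3-\delta$. Their proof is a long case analysis. Larger bounds are now known, including the tight bound of $n$ for $n$ machines, but these rest on substantial structure theorems for truthful mechanisms.

We give a short, self-contained proof of the theorem of Dobzinski and Shaulker. It estimates the utility of a single player in two ways, and uses only the definition of truthfulness, one symmetry, and a union bound. The proof gives a ratio strictly larger than $3$ for one fixed number of machines and jobs. More generally, it gives a lower bound of $\Omega(n/\log n)$ with $O(n^3)$ jobs.
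\end{abstract}

\section{Introduction}

In truthful scheduling, $m$ jobs are to be divided among $n$ machines. Each machine is a selfish player who privately knows how long each job takes him. A mechanism may pay the players to elicit these times, and its aim is to keep the largest load, the makespan, small. Nisan and Ronen \cite{NR01} posed the problem, observed that VCG is an $n$--approximation, and proved a lower bound of $2$.

The lower bound was raised to $1+\sqrt2$ by Christodoulou, Koutsoupias, and Vidali \cite{CKV09}, to $2.618$ by Koutsoupias and Vidali \cite{KV13}, and to $2.755$ by Giannakopoulos, Hammerl, and Po\c{c}as \cite{GHP20}. Dobzinski and Shaulker \cite{DS20} then obtained $3-\delta$ for every $\delta>0$, with $n=n(\delta)$ machines and $7(n-1)/3$ jobs.

Christodoulou, Koutsoupias, and Kov\'acs later proved a bound of $1+\sqrt{n-1}$ \cite{CKK21} and finally the tight bound of $n$ \cite{CKK23}. Anastasiadis et al.\ \cite{A26a} gave a linear bound for universally truthful mechanisms with discrete support. Very recently, three papers \cite{A26b,Li26,WXZ26} proved a bound of $(n+1)/2$ for mechanisms that are truthful in expectation.

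\emph{This paper gives a short and elementary proof of the $3-\delta$ lower bound.} The proof is in Section~\ref{sec:main} and depends on no earlier result. Our contribution is the argument and not the ratio. The bound of $\Omega(n/\log n)$ that it yields is weaker than the linear bounds above, and our constants say nothing about the small instances that are also studied in \cite{DS20}.

\subsection{A High--Level View of Earlier Proofs}

The known proofs that reach $3-\delta$ are of three kinds.

The proof of \cite{DS20} follows the allocation through a sequence of three--player blocks at geometrically decreasing scales. Each block requires a case analysis based on weak monotonicity, and the costs are tuned by solving a recurrence.

The proofs of \cite{CKK21,CKK23,A26a} study the geometry of the allocation regions. The first relies on a characterization of mechanisms for two players and two jobs. The other two rely on the Box Theorem, which finds jobs whose thresholds can all be approached simultaneously.

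The proofs of \cite{A26b,Li26,WXZ26} pass, by a limit or a fixed--point argument, to a better behaved mechanism. They then show that in this mechanism jobs interact only in a restricted way. In \cite{A26b,WXZ26} this step uses Laplace transforms.

The proof below works directly with the given mechanism, on finitely many instances. It does not need to know how the allocation of one job depends on the others.

\subsection{The Idea of the Proof}

Choose one player, the \emph{root}, and $d$ other players, the \emph{leaves}. For each leaf take a job that costs $1$ to that leaf, $0$ to the root, and a prohibitive amount $K$ to everybody else. Raise the root's costs for these $d$ jobs from $0$ to $K$, and ask how much utility he loses. The answer does not depend on the order in which the costs are raised, so we may compare two orders.

\emph{All jobs together.} The optimal makespan is at most $1$ throughout, so a $\rho$--approximate mechanism never gives the root a load above $\rho$. Doubling his costs reduces his utility by at most his current load. Hence he loses only $O(\rho\log d)$ in total.

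\emph{One job at a time.} Here is the process for three leaves, with the root in the first row:
\[
\begin{pmatrix}0&0&0\\ 1&K&K\\ K&1&K\\ K&K&1\end{pmatrix}
\to\dots\to
\begin{pmatrix}K&1&0\\ 1&K&K\\ K&1&K\\ K&K&1\end{pmatrix}
\to\dots\to
\begin{pmatrix}K&K&K\\ 1&K&K\\ K&1&K\\ K&K&1\end{pmatrix}.
\]
In the middle matrix the second job is a tie between players $1$ and $3$. If the root wins the tie, then raising this job costs him at least one unit of utility. The key point is that the mechanism can hardly tell which of the two players is the root. The first job, which has already been raised, is now a dummy job of player $2$ and carries no trace of the root. The third job, which has not been raised yet, has a zero cost, so we can hide it among many similar jobs without affecting the optimum. A random root therefore wins each tie with constant probability, and loses $\Omega(d)$ in expectation. Comparing the two orders gives $\rho=\Omega(d/\log d)$.

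Several ingredients come from earlier work. Dummy jobs are from \cite{CKV09}, and star instances were used in \cite{KV13}. Many parallel jobs between every pair of players, each free for one of the two, are used in \cite{CKK23}. The closest work is \cite{A26b}, which also averages over the number of such jobs and over the names of the jobs; \cite{WXZ26} uses a related padding. The symmetry between the two players of a tie underlies the bounds for task--independent mechanisms \cite{CKK10,LY08} and their extensions in \cite{A26b,Li26,WXZ26}. The doubling estimate is the familiar bound on the area under a demand curve from item pricing (see, e.g., \cite{BBM08}). What is new, to our knowledge, is to turn the root's jobs into dummy jobs one at a time and to play the resulting loss of utility against the doubling estimate. This comparison takes the place of the structure theorems.

\section{Preliminaries}

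An \emph{instance} is a nonnegative $n\times m$ matrix $T$, whose entry $t_i^j$ is the cost of player $i$ for job $j$. We identify a job with its column. A (deterministic) \emph{mechanism} maps each reported instance to an allocation of all the jobs and to a payment for each player. A player's \emph{load} is his total true cost for the jobs he gets, and his \emph{utility} is his payment minus his load. The mechanism is \emph{truthful} if, whatever the others report, reporting his true row maximizes each player's utility. Its \emph{approximation ratio} is the supremum of its makespan divided by the optimal makespan, over all instances with a positive optimum.

Truthfulness enters the proof only through the following standard inequality (cf.\ \cite{Roc87}).

\begin{lemma}\label{lem:truth}
Fix a truthful mechanism, a player, and the rows of all other players. Let $u(t)$ be the player's utility, and $X(t)$ the set of jobs he gets, when his row is $t$ and he reports it. Then for any two rows $s,t$,
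\[
u(s)-u(t)\ \ge\ \sum_{j\in X(t)}(t^j-s^j).
\]
\end{lemma}

\begin{proof}
A player with row $s$ who reports $t$ has utility $u(t)+\sum_{j\in X(t)}(t^j-s^j)$. By truthfulness this is at most $u(s)$.
\end{proof}

\section{The Lower Bound}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer and let $d=2^k$. If $n\ge d+1$ and $m\ge4(d+1)^3$, then every truthful mechanism for $n$ machines and $m$ jobs has approximation ratio at least $\frac{d}{4(k+2)}$.
\end{theorem}

The main theorem of \cite{DS20} follows, with one value of $n$ that serves all $\delta$.

\begin{corollary}
There is an $n$ such that every truthful mechanism for $n$ machines and $7(n-1)/3$ jobs has approximation ratio greater than $3$. In particular, none achieves a ratio better than $3-\delta$, for any $\delta>0$.
\end{corollary}

\begin{proof}
For $k=7$, Theorem~\ref{thm:main} gives the ratio $128/36>3$ whenever $n\ge129$ and $m\ge4\cdot129^3$. Take $n=3\cdot129^3+1$, for which $7(n-1)/3=7\cdot129^3$.
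\end{proof}

Section~\ref{sec:prep} defines the instances, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

\subsection{Preparations for the Proof}\label{sec:prep}

Fix a truthful mechanism $M$ with a finite approximation ratio $\rho\ge1$, and set $K=2\rho$ and $N=4d$. By a \emph{pair} we mean an ordered pair $(a,b)$ of distinct players in $\{1,\dots,d+1\}$.

For a pair $(a,b)$ and $\lambda\ge0$, let $J_{a,b}(\lambda)$ be the job that costs $\lambda$ to player $a$, costs $1$ to player $b$, and costs $K$ to each of the other $n-2$ players. Three values of $\lambda$ are special:
\begin{itemize}
\item $J_{a,b}(0)$ is a \emph{trivial job}: player $a$ can do it for free.
\item $J_{a,b}(1)=J_{b,a}(1)$ is a \emph{tie} between $a$ and $b$.
\item $J_{a,b}(K)$ does not depend on $a$. We call it the \emph{dummy job} of $b$ and denote it by $D_b$.
\end{itemize}

\paragraph{The main instance.} Make the following independent random choices.
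\begin{enumerate}
\item Choose a uniformly random ordering $\pi=(r,b_1,\dots,b_d)$ of the players $1,\dots,d+1$. Player $r$ is the \emph{root}.
\item For every pair $(a,b)$ choose $c_{a,b}$ uniformly from $\{1,\dots,N\}$.
\item Choose a uniformly random permutation $\sigma$ of the $m$ columns.
\end{enumerate}
List $c_{a,b}$ copies of $J_{a,b}(0)$ for every pair, and complete the list to $m$ jobs with all--zero columns. There is room for this, since $Nd(d+1)+d\le4(d+1)^3\le m$. For $j=1,\dots,d$, call the first copy of $J_{r,b_j}(0)$ the \emph{$j$'th marked job}. Finally, shuffle the list by $\sigma$. The marks move with their columns and are not part of the input to $M$.

For $x\in\mathbb{R}_{\ge0}^d$, let $T(x)$ be the instance obtained by replacing the $j$'th marked job with $J_{r,b_j}(x_j)$, for every $j$. Let $u(x)$ be the root's utility in $T(x)$, and let $S(x)\subseteq\{1,\dots,d\}$ index the marked jobs that he gets. Once the random choices are fixed, the instances $T(x)$ differ only in the root's costs for the marked jobs. Thus Lemma~\ref{lem:truth} gives
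\begin{equation}\label{eq:truth}
u(x)-u(y)\ \ge\ \sum_{j\in S(y)}(y_j-x_j)\qquad\text{for all }x,y\in\mathbb{R}_{\ge0}^d.
\end{equation}
The optimal makespan of $T(x)$ is at most $1$: give the $j$'th marked job to $b_j$, and every other job to a player who does it for free. The optimum is positive if $x\neq\zero$, and then no player has a load above $\rho$ under $M$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Write $\one=(1,\dots,1)$. We bound the root's loss $u(\zero)-u(K\one)$ from below and from above.

\subsubsection{First Part: Raising the Costs One at a Time}

Define the following vectors in $\mathbb{R}^d$, for $0\le j\le d$ and $1\le j\le d$ respectively:
\[
z^{(j)}=(\underbrace{K,\dots,K}_{j},0,\dots,0),\qquad
y^{(j)}=(\underbrace{K,\dots,K}_{j-1},1,0,\dots,0).
\]

\begin{lemma}\label{lem:tie}
For every $1\le j\le d$ we have $\Pr[\,j\in S(y^{(j)})\,]\ge\frac14$.
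\end{lemma}

\begin{proof}
For a vector $e$ of counts in $\{0,\dots,N\}$, one for each pair, let $L(\pi,e)$ be the following list of $m$ jobs:
\begin{itemize}
\item the tie $J_{r,b_j}(1)$;
\item the dummy jobs $D_{b_1},\dots,D_{b_{j-1}}$;
\item $e_{a,b}$ copies of $J_{a,b}(0)$ for every pair, in lexicographic order of the pairs;
\item all--zero columns.
\end{itemize}
Let $c'$ be obtained from $c$ by subtracting $1$ at the $j$ pairs $(r,b_1),\dots,(r,b_j)$. Given $\pi$ and $c$, the instance $T(y^{(j)})$ is a uniformly random shuffle of $L(\pi,c')$, and its $j$'th marked job is the tie. So we must show that the root gets the tie in a random shuffle of $L(\pi,c')$ with probability at least $\frac14$.

Given $\pi$, the $j$ decreased counts are uniform on $\{0,\dots,N-1\}$. Let $\tilde c$ be obtained from $c'$ by replacing every $0$ with $N$. Then $\Pr[\tilde c\ne c']\le j/N\le\frac14$. Moreover, for every $\pi$ the entries of $\tilde c$ are independent and uniform on $\{1,\dots,N\}$, so $\tilde c$ is independent of $\pi$.

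Now run $M$ on a uniformly random shuffle of $L(\pi,\tilde c)$. The optimal makespan is $1$, and the tie costs $K>\rho$ to all players except $r$ and $b_j$. Hence one of these two gets it. Exchanging $r$ and $b_j$ in $\pi$ preserves the distribution of $(\pi,\tilde c)$ and does not change the list $L(\pi,\tilde c)$. Therefore the two are equally likely to get the tie, and the root gets it with probability exactly $\frac12$.

If we shuffle $L(\pi,c')$ and $L(\pi,\tilde c)$ by the same permutation, the two instances coincide whenever $\tilde c=c'$. The required probability is thus at least $\frac12-\frac14$.
\end{proof}

\subsubsection{Second Part: Raising the Costs Together}

\begin{lemma}\label{lem:double}
For every outcome of the random choices, $u(\zero)-u(K\one)\le(k+2)\rho$.
\end{lemma}

\begin{proof}
Applying \eqref{eq:truth} with $x=\mu\one$ and $y=\lambda\one$ gives
\[
u(\lambda\one)-u(\mu\one)\le(\mu-\lambda)\,|S(\lambda\one)|.
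\]
For $\lambda=0$ and $\mu=\rho/d$, the right--hand side is at most $\rho$ because there are only $d$ marked jobs. For $\lambda>0$ and $\mu=2\lambda$, it is at most the root's load in $T(\lambda\one)$, which is again at most $\rho$. One step of the first kind followed by $k+1$ doublings leads from $0$ to $2^{k+1}\rho/d=K$.
\end{proof}

\subsubsection{Third Part: Concluding the Proof}

By \eqref{eq:truth}, the difference $u(z^{(j-1)})-u(y^{(j)})$ is at least $1$ if $j\in S(y^{(j)})$, and at least $0$ otherwise. Since $K\ge1$, \eqref{eq:truth} also gives $u(y^{(j)})-u(z^{(j)})\ge0$. Summing over $j$,
\[
u(\zero)-u(K\one)=\sum_{j=1}^d\bigl(u(z^{(j-1)})-u(z^{(j)})\bigr)\ \ge\ \bigl|\{\,j: j\in S(y^{(j)})\,\}\bigr|.
\]
The left--hand side is always at most $(k+2)\rho$ by Lemma~\ref{lem:double}. The right--hand side has expectation at least $d/4$ by Lemma~\ref{lem:tie}. Hence $\rho\ge\frac{d}{4(k+2)}$. \qed

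\begin{thebibliography}{99}

\bibitem{A26a}
G.~Anastasiadis, G.~Christodoulou, E.~Koutsoupias, A.~Kov\'acs, and C.~Schecker.
Universally truthful mechanisms for scheduling. arXiv:2609.12621, 2026.

\bibitem{A26b}
G.~Anastasiadis, G.~Christodoulou, E.~Koutsoupias, A.~Kov\'acs, and C.~Schecker.
Tight bounds for fractional and randomized truthful scheduling. arXiv:2611.06642, 2026.

\bibitem{BBM08}
M.-F.~Balcan, A.~Blum, and Y.~Mansour.
Item pricing for revenue maximization. In \emph{EC}, 2008.

\bibitem{CKK10}
G.~Christodoulou, E.~Koutsoupias, and A.~Kov\'acs.
Mechanism design for fractional scheduling on unrelated machines. \emph{ACM Transactions on Algorithms}, 6(2), 2010.

\bibitem{CKK21}
G.~Christodoulou, E.~Koutsoupias, and A.~Kov\'acs.
On the Nisan--Ronen conjecture. In \emph{FOCS}, 2021. arXiv:2011.14434.

\bibitem{CKK23}
G.~Christodoulou, E.~Koutsoupias, and A.~Kov\'acs.
A proof of the Nisan--Ronen conjecture. In \emph{STOC}, 2023. arXiv:2301.11905.

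\bibitem{CKV09}
G.~Christodoulou, E.~Koutsoupias, and A.~Vidali.
A lower bound for scheduling mechanisms. \emph{Algorithmica}, 55(4), 2009.

\bibitem{DS20}
S.~Dobzinski and A.~Shaulker.
Improved lower bounds for truthful scheduling. arXiv:2007.04362, 2020.

\bibitem{GHP20}
Y.~Giannakopoulos, A.~Hammerl, and D.~Po\c{c}as.
A new lower bound for deterministic truthful scheduling. In \emph{SAGT}, 2020. arXiv:2005.10054.

\bibitem{KV13}
E.~Koutsoupias and A.~Vidali.
A lower bound of $1+\phi$ for truthful scheduling mechanisms. \emph{Algorithmica}, 66(1), 2013.

\bibitem{Li26}
Y.~Li.
Sharp bounds for truthful-in-expectation scheduling. arXiv:2611.05134, 2026.

\bibitem{LY08}
P.~Lu and C.~Yu.
Randomized truthful mechanisms for scheduling unrelated machines. In \emph{WINE}, 2008.

\bibitem{NR01}
N.~Nisan and A.~Ronen.
Algorithmic mechanism design. \emph{Games and Economic Behavior}, 35, 2001.

\bibitem{Roc87}
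J.-C.~Rochet.
A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics}, 16(2), 1987.

\bibitem{WXZ26}
W.~Wang, C.~Xu, and Y.~Zhang.
Tight analysis of randomized truthful scheduling: an $(m+1)/2$ lower bound. arXiv:2611.05142, 2026.

\end{thebibliography}

\end{document}
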